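\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A short proof of P\'olya's conjecture for Dirichlet eigenvalues\\
of spherical shells and Aharonov--Bohm annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Y.~Li recently proved the strict Dirichlet P\'olya inequality for
spherical shells of any dimension and radius ratio, and for
Aharonov--Bohm annuli with any flux. We give a shorter proof of both
theorems. For each radial eigenvalue we consider the real angular order
at which it reaches the given energy, and we bound the partial sums of
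these orders by integrals of the inverse action. One integration by
parts treats all the radial levels together. It leaves a single negative
term, at the last level, and comparison with a constant potential
controls that term. Thin shells, small holes and low energies need no
separate treatment.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

For a bounded domain \(\Omega\subset\mathbb R^d\), denote by
\(\lambda_j^D(\Omega)\) the Dirichlet eigenvalues of the Laplacian,
repeated according to multiplicity, and by \(N_D(\Omega,\Lambda)\) the
number of them that do not exceed \(\Lambda\). P\'olya \cite{Polya54}
conjectured that this number never exceeds the main term of Weyl's
asymptotics:
\begin{equation}\label{eq:polya}
N_D(\Omega,\Lambda)\le
\frac{|\Omega|\,\Lambda^{d/2}}{(4\pi)^{d/2}\Gamma(d/2+1)}
\qquad(\Lambda>0).
\end{equation}
He settled the case of tiling domains \cite{Polya61}, and Laptev
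\cite{Laptev} obtained further examples by taking products. Filonov,
Levitin, Polterovich and Sher established \eqref{eq:polya} for balls
\cite{FLPSballs}, its analogue for the Aharonov--Bohm disk
\cite{FLPSmagnetic}, and, with computer assistance, \eqref{eq:polya} for
planar annuli \cite{FLPSannuli}.

The next two theorems are due to Li \cite[Theorems~1.1 and~1.2]{Li}.
Our contribution is a simpler proof, which uses no result of \cite{Li}.
Throughout, \(0<r<R\) and
\(\Omega^d_{r,R}=\{\xi\in\mathbb R^d:r<|\xi|<R\}\).

\begin{theorem}[Spherical shells]\label{thm:shell}
Let \(d\ge2\). Then, for all \(\Lambda>0\) and \(j\ge1\),
\[
N_D(\Omega^d_{r,R},\Lambda)<
\frac{(R^d-r^d)\Lambda^{d/2}}{2^d\Gamma(d/2+1)^2},
\qquad
\lambda_j^D(\Omega^d_{r,R})>
\left(\frac{2^d\Gamma(d/2+1)^2j}{R^d-r^d}\right)^{2/d}.
\]
\end{theorem}

Given a flux \(\alpha\in\mathbb R\), let \(H_\alpha\) be the Dirichlet
realization on \(\Omega^2_{r,R}\) of
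\((-i\nabla-\alpha|\xi|^{-2}(-\xi_2,\xi_1))^2\). We write
\(\lambda_j^\alpha\) for its eigenvalues and \(N_\alpha(\Lambda)\) for
the number of them that do not exceed \(\Lambda\).

\begin{theorem}[Aharonov--Bohm annuli]\label{thm:magnetic}
Let \(\alpha\in\mathbb R\). Then, for all \(\Lambda>0\) and \(j\ge1\),
\[
N_\alpha(\Lambda)<\frac{R^2-r^2}{4}\Lambda,
\qquad
\lambda_j^\alpha>\frac{4j}{R^2-r^2}.
\]
\end{theorem}

In both theorems it is enough to prove the first inequality. It forces
all eigenvalues to be positive, and the second inequality follows on
taking \(\Lambda\) to be the \(j\)th eigenvalue.

\subsection{The partial-sum estimate}

Let \(\nu_j\) be the angular order, regarded as a real parameter, at
which the \(j\)th radial eigenvalue equals \(\Lambda\). Let \(x\) be the
inverse of the radial action. We deduce both theorems from the
inequalities
\[
\sum_{j=1}^n\Bigl(\nu_j+\frac12\Bigr)<\int_0^nx(t)\,dt .
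\]
The Bessel phase bound of \cite{FLPSannuli} gives \(\nu_j\le x(j-1/4)\).
If \(x\) were convex, as it is for a ball, the midpoint rule would
finish the proof. For a shell, \(x\) is first convex and then concave.

The use of the inverse action, and the comparison of its values at
\(j-1/4\) with \(\int_0^nx\), come from \cite[Section~4]{Li}. There each
\(\nu_j\) is in effect replaced by \(x(j-1/4)\), and the quadrature error
is estimated one unit cell at a time. This takes separate arguments for
the first cell, for regular cells and for two kinds of cell containing
the inflection point. It also takes a concavity theorem for the
normalized slope of \(x\), proved by a moment inequality, and further
arguments for small holes and low energies.

Two observations let us omit all of this. First, because the slope of
\(x\) changes monotonicity only once, one integration by parts shows
that the concave part costs nothing except on the last quarter of the
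last cell (Proposition~\ref{prop:quad}). Second, that cost need not be
estimated from the shape of \(x\). It is a small multiple of
\(x(n-1/4)-x(n)\) at most, and we split this difference at the true
order \(\nu_n\). The part \(x(n-1/4)-\nu_n\) is exactly what is lost by
replacing \(\nu_n\) with \(x(n-1/4)\), so we recover it by not making
that replacement. The part \(\nu_n-x(n)\) is bounded by comparing the
radial potential with a constant (Lemma~\ref{lem:orders}).

\subsection{Related results and organisation}

Comparison with a constant potential amounts to comparison with a flat
cylinder. It is applied at low energies in \cite[Section~2]{FLPSannuli}
and \cite[Section~3]{Li}; we apply it at every energy, but to one level
only. Our passage to dimension \(d\) is a dual form of the dimension
reduction in \cite[Section~7]{FLPSballs} and \cite[Lemma~3.1]{Li}, and
rests on the same use of the arithmetic--geometric mean inequality.

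The Neumann problem is treated in the preprints \cite{DS} for annuli and
\cite{LiNeumann} for higher-dimensional shells. The preprint \cite{TW}
addresses \eqref{eq:polya} for simply connected planar domains.

In Section~\ref{sec:reduction} we state the partial-sum estimate and
derive the bounds on individual orders. Section~\ref{sec:main} deduces
the two theorems from that estimate. Section~\ref{sec:geometry} contains
the quadrature argument, and Section~\ref{sec:proof} completes the
proof. Section~\ref{sec:discussion} comments on its scope.

\section{The partial-sum estimate and spectral reduction}
\label{sec:reduction}

\subsection{The action and the critical orders}

Put \(K=R\sqrt\Lambda\), \(\mu=r\sqrt\Lambda\) and \(T=(K-\mu)/\pi\).
After a dilation, we have to count the eigenvalues at most \(1\) on
\(\Omega^d_{\mu,K}\). Define the action by
\begin{equation}\label{eq:action}
A(z)=\frac1\pi\int_\mu^K\sqrt{(1-z^2/s^2)_+}\,ds\qquad(z\ge0).
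\end{equation}
It is a decreasing bijection from \([0,K]\) to \([0,T]\) and vanishes
for \(z\ge K\). Let \(x:[0,T]\to[0,K]\) be its inverse, and set
\(x(t)=0\) for \(t>T\).

For real \(\nu\ge0\), let \(\lambda_{\nu,1}<\lambda_{\nu,2}<\cdots\) be
the Dirichlet eigenvalues of
\[
L_\nu=-\frac{d^2}{ds^2}+\frac{\nu^2-1/4}{s^2}
\qquad\text{on }(\mu,K).
\]
By separation of variables, the Dirichlet Laplacian is unitarily
equivalent to the direct sum of the operators \(L_{\ell+(d-2)/2}\),
with one copy for each element of a basis of the spherical harmonics of
degree \(\ell\ge0\). Likewise \(H_\alpha\) is equivalent to the direct
sum of the \(L_{|m-\alpha|}\), \(m\in\mathbb Z\).

By the min--max principle, \(\lambda_{\nu,j}\) is continuous and strictly
increasing in \(\nu\), and tends to infinity with \(\nu\). Let
\(n_*\ge0\) be the number of \(j\) with \(\lambda_{0,j}\le1\). For
\(1\le j\le n_*\), define the \emph{critical order} \(\nu_j\ge0\) by
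\(\lambda_{\nu_j,j}=1\). Then \(\nu_1\ge\nu_2\ge\cdots\), and
\begin{equation}\label{eq:count}
\lambda_{\nu,j}\le1\quad\Longleftrightarrow\quad
j\le n_*\ \text{ and }\ \nu\le\nu_j .
\end{equation}

\begin{theorem}[Partial-sum estimate]\label{thm:sums}
For all \(0<\mu<K\) and all integers \(1\le n\le n_*\),
\[
\Delta_n:=\int_0^nx(t)\,dt-\sum_{j=1}^n\Bigl(\nu_j+\frac12\Bigr)>0 .
\]
\end{theorem}

\subsection{Bounds for individual orders}

We need the following classical facts about Bessel functions. For
\(\nu\ge0\) and \(s>0\), write
\(J_\nu(s)+iY_\nu(s)=M_\nu(s)e^{i\vartheta_\nu(s)}\) with \(M_\nu>0\)
and \(\vartheta_\nu\) continuous, normalized by
\(\vartheta_\nu(0+)=-\pi/2\). By \cite[\S10.18]{DLMF},
\begin{equation}\label{eq:phase}
\vartheta_\nu'(s)=\frac2{\pi sM_\nu(s)^2}>0,\qquad
\int_0^S\vartheta_\nu'(s)\,ds=S-\frac{\pi\nu}2+\frac\pi4+o(1)
\quad(S\to\infty).
\end{equation}
By \cite[\S13.74]{Watson}, we have \(sM_\nu(s)^2\le2/\pi\) when
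\(0\le\nu\le1/2\), and \(\sqrt{s^2-\nu^2}\,M_\nu(s)^2\le2/\pi\) when
\(s>\nu\ge1/2\). Hence, for all \(s>0\),
\begin{equation}\label{eq:watson}
\vartheta_\nu'(s)\ge\sqrt{(1-\nu^2/s^2)_+}\quad(\nu\ge0),
\qquad
\vartheta_\nu'(s)\ge1\quad(0\le\nu\le1/2).
\end{equation}

Part (a) of the next lemma is the phase bound of
\cite[Lemma~5.2]{FLPSannuli} and \cite[Lemma~2.2]{Li}, expressed in
terms of critical orders.

\begin{lemma}[Three bounds]\label{lem:orders}
Let \(1\le j\le n_*\).
\begin{itemize}
\item[\rm(a)] We have \(j-1/4\le T\) and \(\nu_j\le x(j-1/4)\).
\item[\rm(b)] If \(j\le T\), then
\(\nu_j\le x(j)+\sqrt{\pi^2(T^2-j^2)+1/4}\).
\item[\rm(c)] If \(j>T\), then \(\nu_j\le2(T-j)+1/2\).
\end{itemize}
\end{lemma}

\begin{proof}
Write \(\nu=\nu_j\). The \(j\)th eigenfunction of \(L_\nu\) solves
\(L_\nu v=v\) with \(v(\mu)=0\), so it is a multiple of
\(\sqrt s\,M_\nu(s)\sin(\vartheta_\nu(s)-\vartheta_\nu(\mu))\).
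It vanishes at \(K\) and, by Sturm's oscillation theorem, at exactly
\(j-1\) points of \((\mu,K)\). Thus
\(\int_\mu^K\vartheta_\nu'=j\pi\). If \(g\) is either of the lower
bounds in \eqref{eq:watson}, it follows that
\begin{equation}\label{eq:minorant}
j\pi\le\int_\mu^Kg\,ds+\int_0^\infty(\vartheta_\nu'-g)\,ds .
\end{equation}

(a) Take \(g(s)=\sqrt{(1-\nu^2/s^2)_+}\). For \(S>\nu\),
\begin{equation}\label{eq:primitive}
\int_0^Sg\,ds=\sqrt{S^2-\nu^2}-\nu\arccos(\nu/S),
\end{equation}
which is \(S-\pi\nu/2+o(1)\) as \(S\to\infty\). By \eqref{eq:phase}, the
last integral in \eqref{eq:minorant} equals \(\pi/4\). Hence
\(A(\nu)\ge j-1/4\), which proves (a).

For the other two parts, suppose for the moment that \(\nu\ge1/2\). The
potential of \(L_\nu\) is then at least \((\nu^2-1/4)/K^2\), and the
interval has length \(\pi T\). The min--max principle gives
\begin{equation}\label{eq:sturm}
1=\lambda_{\nu,j}\ge\frac{j^2}{T^2}+\frac{\nu^2-1/4}{K^2}
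\qquad\text{if }\nu\ge\frac12 .
\end{equation}

(b) Put \(\tau=\sqrt{1-j^2/T^2}\). Then \(\nu^2\le K^2\tau^2+1/4\); this
is \eqref{eq:sturm} if \(\nu\ge1/2\) and is trivial otherwise. Since
\(s\ge\mu\) in \eqref{eq:action}, we have
\(A(\mu\tau)\ge T\sqrt{1-\tau^2}=j\), so \(x(j)\ge\mu\tau\). By the
triangle inequality in the plane,
\[
\nu\le\sqrt{K^2\tau^2+1/4}
\le\mu\tau+\sqrt{(K-\mu)^2\tau^2+1/4}
\le x(j)+\sqrt{\pi^2(T^2-j^2)+1/4}.
\]

(c) If \(j>T\), then \eqref{eq:sturm} forces \(\nu<1/2\). We may
therefore take \(g=1\) in \eqref{eq:minorant}, and \eqref{eq:phase} gives
\(j\pi\le\pi T+\pi/4-\pi\nu/2\).
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

In this section we assume Theorem~\ref{thm:sums}.

\subsection{From partial sums to powers}

The next lemma is an instance of the classical principle of weak
majorization; see \cite{MOA}.

\begin{lemma}[Power sums]\label{lem:powers}
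For every integer \(d\ge2\),
\[
\frac2{(d-1)!}\sum_{j=1}^{n_*}\Bigl(\nu_j+\frac12\Bigr)^{d-1}
<\frac2{(d-1)!}\int_0^\infty x(t)^{d-1}\,dt
=\frac{K^d-\mu^d}{2^d\Gamma(d/2+1)^2}.
\]
\end{lemma}

\begin{proof}
The inequality is clear if \(n_*=0\). Otherwise put \(y_j=\nu_j+1/2\),
\(\beta_j=(d-1)y_j^{d-2}\) and \(\Delta_0=\beta_{n_*+1}=0\). By
convexity, \(x(t)^{d-1}-y_j^{d-1}\ge\beta_j(x(t)-y_j)\). Integrate over
\([j-1,j]\) and sum by parts:
\[
\int_0^{n_*}x^{d-1}\,dt-\sum_{j=1}^{n_*}y_j^{d-1}
\ge\sum_{j=1}^{n_*}\beta_j(\Delta_j-\Delta_{j-1})
=\sum_{j=1}^{n_*}(\beta_j-\beta_{j+1})\Delta_j .
\]
The last sum is positive, since \(\beta_1\ge\dots\ge\beta_{n_*}>0\) and
every \(\Delta_j\) in it is positive.

The set \(\{t\ge0:x(t)>z\}\) has length \(A(z)\). Substituting \(z=sv\)
in \eqref{eq:action}, we obtain
\[
\frac2{(d-1)!}\int_0^\infty x^{d-1}\,dt
=\frac2{(d-2)!}\int_0^Kz^{d-2}A(z)\,dz
=\frac{2(K^d-\mu^d)}{\pi d\,(d-2)!}\int_0^1v^{d-2}\sqrt{1-v^2}\,dv .
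\]
The last integral equals
\(\sqrt\pi\,\Gamma(\frac{d-1}2)/(4\Gamma(\frac d2+1))\). The duplication
formula
\(\Gamma(\frac{d-1}2)\Gamma(\frac d2)=2^{2-d}\sqrt\pi\,(d-2)!\) now gives
the stated value.
\end{proof}

\subsection{Shells and magnetic annuli}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
The spherical harmonics of degree at most \(\ell\) span a space of
dimension
\[
\binom{\ell+d-1}{d-1}+\binom{\ell+d-2}{d-1}
=\frac{2\ell+d-1}{(d-1)!}\prod_{i=1}^{d-2}(\ell+i)
\le\frac2{(d-1)!}\Bigl(\ell+\frac{d-1}2\Bigr)^{d-1},
\]
by the arithmetic--geometric mean inequality. By \eqref{eq:count}, the
\(j\)th radial eigenvalue is counted only for \(j\le n_*\), and then
exactly for the degrees with \(\ell+(d-1)/2\le\nu_j+1/2\). Therefore
\[
N_D(\Omega^d_{r,R},\Lambda)\le
\frac2{(d-1)!}\sum_{j=1}^{n_*}\Bigl(\nu_j+\frac12\Bigr)^{d-1},
\]
and Lemma~\ref{lem:powers} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnetic}]
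At most \(2\nu_j+1\) integers \(m\) satisfy \(|m-\alpha|\le\nu_j\). By
\eqref{eq:count} and Lemma~\ref{lem:powers} with \(d=2\),
\[
N_\alpha(\Lambda)\le\sum_{j=1}^{n_*}(2\nu_j+1)
<\frac{K^2-\mu^2}4=\frac{R^2-r^2}4\Lambda .\qedhere
\]
\end{proof}

\section{Geometry and quadrature}\label{sec:geometry}

\subsection{Shape of the inverse action}

Put
\[
c=A(\mu)\in(0,T),\qquad u(t)=K-x(t)\quad(0\le t\le T).
\]
Thus \(u\) is increasing, \(u(0)=0\) and \(u(c)=\pi T\).

\begin{lemma}[Shape]\label{lem:shape}
The function \(u\) is continuously differentiable on \((0,T)\), and:
\begin{itemize}
\item[\rm(a)] \(u'>2\) on \((0,T)\);
\item[\rm(b)] \(u'\) decreases on \((0,c]\) and increases on \([c,T)\);
\item[\rm(c)] \(u^2\) is convex on \([0,T]\).
\end{itemize}
\end{lemma}

\begin{proof}
Let \(\sigma=-A'\). The right side of \eqref{eq:primitive} has derivative
\(-\arccos(\nu/S)\) in \(\nu\), so
\[
\pi\sigma(z)=\arccos(z/K)-\arccos\bigl(\min\{z/\mu,1\}\bigr)
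\qquad(0<z<K).
\]
Hence \(\sigma\) is continuous, \(0<\sigma<1/2\), and
\(u'(t)=1/\sigma(x(t))\). This proves (a). On \((0,\mu)\) we have
\(\pi\sigma'=(\mu^2-z^2)^{-1/2}-(K^2-z^2)^{-1/2}>0\), while on
\([\mu,K)\) the function \(\pi\sigma=\arccos(z/K)\) decreases. This
proves (b).

The quotient \(\sigma(z)/(K-z)\) increases on \((0,\mu]\), because
\(\sigma\) does. It also increases on \([\mu,K)\), because
\(\arccos(z/K)\) is concave there and vanishes at \(K\). Since \(x\)
decreases, \((u^2)'=2(K-x)/\sigma(x)\) increases, which is (c).
\end{proof}

\subsection{The quadrature error}

\begin{proposition}[Quadrature]\label{prop:quad}
Let \(n\) be an integer with \(c<n\le T\). Put \(b=\max\{c,n-1/4\}\) and
\(h=n-b\in(0,1/4]\). Then
\[
Q:=\int_0^nx(t)\,dt-\sum_{j=1}^nx\Bigl(j-\frac14\Bigr)
\ge\frac{1+h}6\,\pi T-\frac h2\bigl(x(b)-x(n)\bigr).
\]
\end{proposition}

\begin{proof}
Note that \(Q=\sum_{j=1}^nu(j-1/4)-\int_0^nu\) and that \(3/4\le b<T\).
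We estimate the integral separately on \([1/4,b]\), \([0,1/4]\) and
\([b,n]\).

For the first interval we use the Euler--Maclaurin kernel
\(\Phi(t)=\frac12\operatorname{dist}(t,\frac14+\mathbb Z)^2\). Its
derivative has slope \(1\), except at the points \(j-1/4\), where it
jumps from \(1/2\) to \(-1/2\). Moreover \(\Phi(1/4)=\Phi'(1/4)=0\), and
the right derivative of \(\Phi\) at \(b\) is \(-(h+1/4)\). Integration
by parts gives
\[
\sum_{j=1}^nu\Bigl(j-\frac14\Bigr)-\int_{1/4}^bu\,dt
-\Bigl(h+\frac14\Bigr)u(b)
=\int_{1/4}^b\Phi'u'\,dt
=\Phi(b)u'(b)-\int_{1/4}^b\Phi\,d(u').
\]
We claim that the Stieltjes integral on the right is at most
\(\Phi(b)(u'(b)-u'(c))\). If \(b=c\), this holds because \(\Phi\ge0\)
and \(u'\) decreases on \([1/4,b]\). If \(b>c\), then \(b=n-1/4\), so
\(0\le\Phi\le1/8=\Phi(b)\). By Lemma~\ref{lem:shape}(b), the positive
variation of \(u'\) on \([1/4,b]\) is at most \(u'(b)-u'(c)\), and the
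claim follows. Since \(\Phi(b)=\frac12(h+1/4)^2\ge h/2\), we conclude
that
\begin{equation}\label{eq:middle}
\sum_{j=1}^nu\Bigl(j-\frac14\Bigr)-\int_{1/4}^bu\,dt
\ge\Bigl(h+\frac14\Bigr)u(b)+\frac h2\,u'(c).
\end{equation}

Because \(u^2\) is convex and vanishes at \(0\), we have
\(u(t)\le u(b)\sqrt{t/b}\) on \([0,b]\) and \(2u(c)u'(c)\ge u(c)^2/c\).
Hence
\begin{equation}\label{eq:left}
\int_0^{1/4}u\,dt\le\frac{u(b)}{12\sqrt b}
\le\frac{u(b)}{24}\Bigl(1+\frac1b\Bigr),
\qquad
u'(c)\ge\frac{u(c)}{2c}\ge\frac{\pi T}{2b}.
\end{equation}
On \([b,n]\subset[c,T]\) the function \(u\) is convex, so the trapezoid
rule gives
\begin{equation}\label{eq:right}
\int_b^nu\,dt\le h\,u(b)+\frac h2\bigl(x(b)-x(n)\bigr).
\end{equation}

Combine \eqref{eq:middle}--\eqref{eq:right}, and use
\(u(b)\ge u(c)=\pi T\) and \(5-1/b>0\):
\[
Q+\frac h2\bigl(x(b)-x(n)\bigr)
\ge\frac{u(b)}{24}\Bigl(5-\frac1b\Bigr)+\frac{h\pi T}{4b}
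\ge\frac{\pi T}{24}\Bigl(5-\frac{1-6h}b\Bigr).
\]
Finally, \(1-6h\le(1-4h)(1-h)\le(1-4h)b\), so the last expression is at
least \(\pi T(4+4h)/24\).
\end{proof}

\section{Proof of the partial-sum estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
We distinguish three positions of \(n\).

\medskip\noindent
\emph{Case 1: \(n\le c\).}
By Lemma~\ref{lem:shape}, \(x\) is convex on \([0,n]\) with slope less
than \(-2\). For \(1\le j\le n\), the midpoint rule and
Lemma~\ref{lem:orders}(a) give
\[
\int_{j-1}^jx\,dt\ge x\Bigl(j-\frac12\Bigr)
>x\Bigl(j-\frac14\Bigr)+\frac12\ge\nu_j+\frac12 .
\]
Summation over \(j\) yields \(\Delta_n>0\).

\medskip\noindent
\emph{Case 2: \(c<n\le T\).}
Let \(b\), \(h\) and \(Q\) be as in Proposition~\ref{prop:quad}, and put
\[
\delta=x(n-1/4)-\nu_n,\qquad
D=\sqrt{\pi^2(T^2-n^2)+1/4},\qquad
P=\sqrt{\pi^2n^2-1/4}.
\]
Lemma~\ref{lem:orders}(a) gives \(\delta\ge0\) and
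\(\Delta_n+n/2\ge Q+\delta\). Lemma~\ref{lem:orders}(b) gives
\[
x(b)-x(n)\le x(n-1/4)-x(n)=\delta+\nu_n-x(n)\le\delta+D .
\]
By Proposition~\ref{prop:quad}, therefore,
\[
\Delta_n+\frac n2
\ge\frac{1+h}6\,\pi T-\frac h2D+\Bigl(1-\frac h2\Bigr)\delta
\ge\frac{(1+h)\pi T-3hD}6 .
\]
Now \(D^2+P^2=\pi^2T^2\), and \(1+9h^2\le(1+h)^2\) because
\(0<h\le1/4\). The Cauchy--Schwarz inequality gives
\(3hD+P\le(1+h)\pi T\). Hence \(\Delta_n+n/2\ge P/6\). Since
\(P^2\ge(\pi^2-1/4)n^2>9n^2\), we obtain \(\Delta_n>0\).

\medskip\noindent
\emph{Case 3: \(n>T\).}
By Lemma~\ref{lem:orders}(a), \(n-1<T\). Thus \(\Delta_{n-1}\ge0\), by
the first two cases or by the convention \(\Delta_0=0\).
Lemma~\ref{lem:shape}(a) gives \(x(t)>2(T-t)\) for \(0\le t<T\). Together
with Lemma~\ref{lem:orders}(c), this shows that
\[
\int_{n-1}^nx\,dt>(T-n+1)^2\ge2(T-n+1)-1\ge\nu_n+\frac12 .
\]
Hence \(\Delta_n>\Delta_{n-1}\ge0\).
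\end{proof}

\section{Consequences and discussion}\label{sec:discussion}

Section~7 of \cite{Li} derives bounds for products, an enhanced
inequality for each fixed shell, and bounds for shells with small
cubical holes. Those arguments need only Theorems~\ref{thm:shell}
and~\ref{thm:magnetic} and earlier literature, so they may be combined
with the present proof without change.

We have bypassed, and not reproved, the auxiliary lattice-point
inequality \cite[Theorem~2.1]{Li}. That inequality concerns the numbers
\(x(j-1/4)\) themselves. Cases~2 and~3 above use the additional
information that \(\nu_n\) comes from an eigenvalue problem, and this is
what removes the need for upper bounds on the slope of the inverse
action.

\end{document}
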